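\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\chiSG}{\chi_{\rm sg}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Diluted $\pm J$ spin glass chain in magnetic field: a proof of the transition out of mean-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the diluted $\pm J$ Ising chain in a Gaussian random field, with a bond probability decaying as $r^{-\rho}$. For every $1<\rho<2$ and every point below the mean-field Almeida-Thouless line, we prove that the spin-glass susceptibility grows with the size as $L^{1-o(1)}$, provided that the coordination number and the short-distance width of the bond probability are large enough. Both stay fixed as $L\to\infty$. The susceptibility is bounded at high temperature, so there is a transition in field. The proof rests on a finite-size criterion which holds at any coordination number. Earlier proofs of a transition in field require Gaussian couplings.
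\end{abstract}

\maketitle

{\em Introduction --}
In mean-field theory an Ising spin glass (SG) keeps its transition in a magnetic field, along the line found by de Almeida and Thouless (AT) \cite{AT}. Whether this line survives when the interactions decay with distance has been argued ever since. It does in the replica symmetry breaking picture \cite{Parisi}, it does not in the droplet picture \cite{FH}, and experiments on Ising-like compounds have not settled the matter \cite{Jonsson}.

Chains with power-law interactions \cite{KAS} are a standard testing ground, since their zero-field critical behavior is expected to leave mean-field when the decay exponent $\rho$ exceeds $4/3$. Leuzzi, Parisi, Ricci-Tersenghi and Ruiz-Lorenzo \cite{LPRR} simulated a diluted chain with $\pm1$ bonds and reported an AT line at $\rho=1.2$, $1.4$ and $1.5$. Other simulations \cite{KLY} and a renormalization group argument \cite{MB} placed the end of the line at $\rho=4/3$, and a later comparison of the methods of analysis gave conflicting results \cite{Larson}. Recently the zero-temperature exponents of the diluted chain were computed in a loop expansion \cite{APPR}.

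For Gaussian couplings between all pairs of spins there are now theorems. Franz \cite{Franz} proved that the overlap fluctuates in a field for $\rho$ up to slightly more than $4/3$, and Franz, Parisi and Ricci-Tersenghi \cite{FPR} reached all $1<\rho<2$. Ref.~\cite{FPR} also announces a study of diluted chains, which we have not seen. Zero-field order was obtained independently in Ref.~\cite{OO}. The proofs in field combine the interpolation of Aronow and Lopatto \cite{AL} with a theorem of Pei (reproved as Lemma 6 of Ref.~\cite{Franz}): {\em if all couplings and fields are independent centered Gaussians, $\E\ln Z$ is jointly concave in their variances.} This property fails in the presence of $\pm1$ bonds. For example, $\E\ln\cosh(\beta+\sqrt t\,g)$, with $g$ standard normal, is strictly convex near $t=0$ when $\tanh^2\beta>1/3$. Those proofs therefore do not cover the model of Ref.~\cite{LPRR}.

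Here we treat the diluted $\pm J$ chain for all $1<\rho<2$. We first show that many weak interactions can be added to a sample without visibly changing its law. As a consequence, the overlap variance is insensitive to a hierarchical field of smaller strength. Such a field makes the overlaps of neighboring regions increasing functions of one common variable, and so their fluctuations cannot cancel. This carries the fluctuations from each scale to the next. A comparison with mean-field theory is needed only at the first scale.

{\em The model --}
On a ring of $L$ Ising spins we take
\begin{equation}
{\cal H}=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_i h_i\sigma_i\;,
\end{equation}
at inverse temperature $\beta$. The $h_i$ are centered Gaussians of standard deviation $h>0$. The coupling $J_{ij}$ equals $+1$ or $-1$ with probability $\lambda(r_{ij})/2$ each, and vanishes otherwise; $r_{ij}$ is the distance along the ring. All these variables are independent. We fix $1<\rho<2$ and assume that, for some integer $R\ge1$ and some $c_0>0$,
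\begin{equation}
\lambda(r)\le\lambda_*<1\;,\qquad \sum_{j\ne i}\lambda(r_{ij})\le z\;,\qquad
\lambda(r)\ge c_0\,\frac{R^{\rho-1}}{(R+r)^{\rho}}\;.
\label{eq:hyp}
\end{equation}
Pure power laws, with $z=6$ for instance, correspond to $R=1$. The symbol $\E$ denotes an average over all quenched variables present. With $C_{ij}=\langle\sigma_i\sigma_j\rangle-\langle\sigma_i\rangle\langle\sigma_j\rangle$, the SG susceptibility is $\chiSG=L^{-1}\sum_{i,j}\E C_{ij}^2$.

A {\em window} of size $\ell\le L/4$ is a set $X=\{x+2,x+4,\dots,x+2\ell\}$. The skipped sites will serve as auxiliary spins. We put
\begin{equation}
G(\ell)=\ell^{-2}\sum_{i,j\in X}\E C_{ij}^2\;,\qquad\text{so that}\quad
\chiSG\ge \ell^2G(\ell)/L\;.
\label{eq:G}
\end{equation}

{\bf Theorem 1.} {\em There are constants $\ell_*$ and $C$, depending on $\rho,z,c_0,\lambda_*,\beta,h$ but not on $R$ or $L$, with the following property. If $G(\ell_0)\ge\exp[-(\ln\ell_0)^{1/4}]$ for one size $\ell_0\ge\max(\ell_*,R)$, then}
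\begin{equation}
G(\ell)\ge G(\ell_0)^2\,e^{-C(\ln\ln\ell)^2}\qquad\text{for all }\ell_0\le\ell\le L/4\;.
\label{eq:thm1}
\end{equation}

We verify the criterion for
\begin{equation}
\lambda(r)=\frac{z}{{\cal N}_R}\,(R+r)^{-\rho}\;,\qquad {\cal N}_R=2\sum_{r\ge1}(R+r)^{-\rho}\;.
\label{eq:lambda}
\end{equation}
This has average coordination number $z$ as $L\to\infty$. For large $R$ it obeys (\ref{eq:hyp}) with $c_0=z(\rho-1)/2$ and $\lambda_*=1/2$. In the variables $b=\beta\sqrt z$ and $H=\beta h$, the region below the AT line of the Sherrington-Kirkpatrick (SK) model is
\begin{equation}
b^2\,\E\cosh^{-4}\!\big(g\sqrt{b^2q_0+H^2}\big)>1\;,\qquad
q_0=\E\tanh^2\!\big(g\sqrt{b^2q_0+H^2}\big)\;.
\label{eq:AT}
\end{equation}
At any fixed $h/\sqrt z$ it contains all sufficiently large $b$.

{\bf Theorem 2.} {\em Let $1<\rho<2$, and let $b,H>0$ satisfy (\ref{eq:AT}). There is $z_0$, and for each $z\ge z_0$ there is $R_0$, such that for each $R\ge R_0$ the chain (\ref{eq:lambda}) at $\beta=b/\sqrt z$, $h=H/\beta$ obeys}
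\begin{equation}
\chiSG\ge L\,e^{-C(\ln\ln L)^2}
\label{eq:thm2}
\end{equation}
{\em for some $C$ and all large $L$. On the other hand, $\chiSG\le1+\beta z/(1-z\tanh\beta)$ for all $L$ and $h$ whenever $z\tanh\beta<1$.}

In the proof of Theorem 1, the constants $c,C$ and all terms $o(1)$ are uniform in $R$ and $L$. Every window has size at least $\max(\ell_*,R)$, with $\ell_*$ large.

{\em Hiding weak interactions in the disorder --}
Let $\gamma=(2-\rho)/8$. To a window $X$ of size $\ell$ we associate
\begin{equation}
v=\ell^\gamma\;,\qquad \eta=e^{-(\ln\ell)^{1/3}}\;,\qquad \kappa=\eta^2\;,\qquad n=\lceil v/\kappa^2\rceil\;,
\end{equation}
and a random {\em probe}
\begin{equation}
P(\sigma)=a_1\sqrt{v/\ell}\,\sum_{i\in X}g_i\sigma_i+a_2\sum_{k=1}^n w_k\,\sigma_{i_k}\sigma_{j_k}\;.
\label{eq:probe}
\end{equation}
The $g_i$ are standard normal, the sites $i_k,j_k$ are uniform in $X$, and the $w_k$ are uniform on $\{\kappa\le|w|\le2\kappa\}$, all independently. The amplitudes $a=(a_1,a_2)$ are treated separately from these variables, and $\E_P$ averages over the probe at fixed $a$. For a measure $\mu$ on spin configurations, $\mu^P$ is the probability measure proportional to $\mu\,e^P$.

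{\bf Lemma 1.} {\em Let $X\subset W$ be windows, $|X|=\ell$, and let $\mu$ be the marginal of the Gibbs measure on $W$. For each $a\in[1,2]^2$, the laws of the random measures $\mu$ and $\mu^P$ differ by at most $\ell^{-\gamma/2}$ in total variation.}

{\em Proof.} The first term of $P$ increases the variance of $\ell$ Gaussian fields by a relative amount $O(v/\ell)$. This changes their law by at most $Cv/\sqrt\ell$.

Total variation does not increase when the same random operation is applied to two laws. It is therefore enough to show that one tilt by $e^{w\sigma_i\sigma_j}$, with $w=a_2w_1$ and $i,j$ uniform in $X$, costs $\ell^{-2\gamma+o(1)}$. The $n$ tilts then cost $\ell^{-\gamma+o(1)}$. The tilt is trivial for $i=j$, so we take $i\ne j$.

We produce it by decoration \cite{Fisher}. Let $u\notin W$ have field $t$ and just two bonds, $J$ to $i$ and $J'$ to $j$. Up to a constant, summing over $\sigma_u$ gives
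\begin{equation}
\exp\big[{\sf w}(t)JJ'\sigma_i\sigma_j+\phi(t)(J\sigma_i+J'\sigma_j)\big]\;,\qquad
e^{4{\sf w}(t)}=1+\frac{\sinh^2 2\beta}{\cosh^2\beta t}\;,\qquad|\phi(t)|\le\beta\;.
\end{equation}
For $t>0$ the function ${\sf w}$ decreases exponentially to zero, and $|{\sf w}'|\le2\beta{\sf w}$. The solution $t>0$ of ${\sf w}(t)=|w|$ thus has a bounded density, supported below $C\ln(1/\kappa)$. Its density $\psi$ relative to the law of $h_u$ satisfies $\|\psi\|_\infty\le e^{C\ln^2(1/\kappa)}=\ell^{o(1)}$.

Put $D=\max(R,\lceil\ell^{4\gamma}\rceil)\le\ell$ and choose $u$ uniformly among $i+1,i+3,\dots,i+2D-1$. These sites lie outside $W$. Give this choice the weight ${\bf 1}\{u\text{ has no bonds}\}/\pi_0$, where $\pi_0\ge e^{-z/(1-\lambda_*)}$ is the probability that a site has no bonds.

Given the sample and $i,j$, average the weight over $u$. The result has mean $1$ and variance at most $C/D$, because two distinct sites are both isolated with probability $\pi_0^2/[1-\lambda(r_{uu'})]$. Hence the weighted ensemble reproduces the joint law of $(\mu,i,j,w)$ within $C/\sqrt D$.

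Now modify the sample. Attach $u$ to $i$ and $j$ with random signs such that $JJ'=\operatorname{sign}w$, replace $h_u$ by $t$, and shift $h_i,h_j$ by $-\phi J/\beta,-\phi J'/\beta$. The new marginal on $W$ is exactly proportional to $\mu\,e^{w\sigma_i\sigma_j}$. The weighted law of the new sample has a density $\Lambda$ relative to the original disorder law. This density is the average over $i,j,u$ of
\begin{equation}
\Lambda_{iju}=\frac{{\bf 1}_A}{{\bf P}(A)}\,\psi(h_u)\,e_i\,e_j\;.
\end{equation}
Here $A$ is the event that the neighbors of $u$ are exactly $i$ and $j$, and $e_i,e_j$ are the Gaussian likelihood ratios of the two shifts. Each $\Lambda_{iju}$ has mean $1$. The shifts are at most $1$, so the $e$'s have bounded moments. Moreover ${\bf P}(A)\ge\pi_0\lambda(r_{ui})\lambda(r_{uj})\ge cR^{\rho-1}(D\ell)^{-\rho}$.

Consider $\E\Lambda_{iju}\Lambda_{i'j'u'}$ for two independent choices of indices.
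If $u\ne u'$ and $\{i,j\}\cap\{i',j'\}=\emptyset$, it equals $1/[1-\lambda(r_{uu'})]$.
If $u\ne u'$ and the pairs intersect, which has probability at most $C/\ell$, it is bounded.
If $u=u'$, it vanishes unless the pairs coincide; this has probability at most $C/(\ell^2D)$, and the value is then at most $C\|\psi\|_\infty R^{1-\rho}(D\ell)^\rho$. Therefore
\begin{equation}
\Var\Lambda\le\frac CD+\frac C\ell+C\|\psi\|_\infty\Big(\frac DR\Big)^{\rho-1}\ell^{\rho-2}\le\ell^{-4\gamma+o(1)}\;.
\end{equation}
One tilt costs at most $C/\sqrt D+\E|\Lambda-1|\le\ell^{-2\gamma+o(1)}$. \hfill$\square$

Lemma 1 is a sample-level form of stochastic stability \cite{AC}. It is the only place where the long bonds enter the proof of Theorem 1.

{\em The overlap variance --}
For convex differentiable functions $F,\varphi$ and $y>0$, a comparison of secants gives
\begin{equation}
|F'(\theta)-\varphi'(\theta)|\le\varphi'(\theta+y)-\varphi'(\theta-y)+\frac1y\sum_{t=\theta,\theta\pm y}|F(t)-\varphi(t)|\;.
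\label{eq:convex}
\end{equation}
We also need the Ghirlanda-Guerra identities \cite{GG}, with their standard error bound \cite{book}.

{\bf Lemma 2.} {\em Let the exponent of a random Gibbs measure contain a term $\theta Y$, where $Y$ is an independent centered Gaussian process with covariance $k$ and unit variance. Suppose that $F=\ln Z$ obeys $\E|F-\E F|\le\Gamma$ for $0\le\theta\le3\sqrt S$, where $1\le\Gamma\le S$. Then for any function $|f|\le1$ of $N$ replicas
\begin{equation}
\Big|\E\langle f\,k_{1,N+1}\rangle-\frac1N\E\langle f\rangle\E\langle k_{12}\rangle-\frac1N\sum_{m=2}^N\E\langle f\,k_{1m}\rangle\Big|\le\delta(\theta)\;,
\label{eq:GG}
\end{equation}
where the average of $\delta$ over $\theta\in[\sqrt S,2\sqrt S]$ is at most $C\sqrt{\Gamma/S}$.}

{\em Proof.} Integrating $\E\langle fY(\sigma^1)\rangle$ by parts gives (\ref{eq:GG}) with $\delta=\E\langle|Y-\E\langle Y\rangle|\rangle/\theta$. The function $\varphi=\E F$ has $0\le\varphi'\le2\theta$. So the mean thermal variance of $Y$, which equals $\varphi''$, has $\theta$-average at most $4$. By (\ref{eq:convex}) with $y=\sqrt\Gamma$, the $\theta$-average of $\E|\langle Y\rangle-\E\langle Y\rangle|$ is at most $C\sqrt\Gamma$. \hfill$\square$

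Let $Q_X=|X|^{-1}\sum_{i\in X}\sigma_i^{1}\sigma_i^{2}$, with the replicas drawn from $\mu^P$. We define
\begin{equation}
V_X=\E_P\langle Q_X^2\rangle-\big(\E_P\langle Q_X\rangle\big)^2\;,\qquad s(\ell)=\E\sqrt{V_X}\;.
\end{equation}
The variance $V_X$ depends on $\mu$ and $a$, and the last average includes $a$ uniform in $[1,2]^2$. By translation invariance, $s$ depends only on the size $\ell$ of $X$. This is the quantity that we follow across scales.

To relate it to $G$, fix $\mu$ and $a_2$. The logarithm of the normalization of $\mu^P$ has variance at most $Cv$, by the Gaussian Poincar\'e inequality for the $g_i$ and by bounded differences for the $n$ weak bonds. Lemma 2 thus applies with $\theta=a_1\sqrt v$, $S=v$, $k=Q_X$ and $\Gamma=C\sqrt v$. Write $Q_{12}$ for $Q_X$ evaluated on replicas $1,2$. The cases $N=2,3$ give, up to errors of average size $Cv^{-1/4}$,
\[
\E_P\langle Q_{12}Q_{13}\rangle=(\E_P\langle Q_X\rangle)^2+V_X/2\;,\qquad
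\E_P\langle Q_{12}Q_{34}\rangle=(\E_P\langle Q_X\rangle)^2+V_X/3\;.
\]
Now $\ell^{-2}\sum_{i,j\in X}C_{ij}^2=\langle Q_{12}^2-2Q_{12}Q_{13}+Q_{12}Q_{34}\rangle$, so Lemma 1 yields $|\E V_X-3G(\ell)|\le C\ell^{-\gamma/4}$. Since $0\le V_X\le1$,
\begin{equation}
s(\ell)\ge3G(\ell)-C\ell^{-\gamma/4}\;,\qquad s(\ell)^2\le3G(\ell)+C\ell^{-\gamma/4}\;.
\label{eq:sG}
\end{equation}

{\em Synchronization by a hierarchical field --}
Let $W$ be the union of $M$ consecutive windows $B$ of size $\ell$, with $2\le M\le\ell^{\gamma/8}$. From now on $\eta$ is the value belonging to $\ell$, and
\begin{equation}
K=\lceil\eta^{-4}\rceil=\ell^{o(1)}\;,\qquad\epsilon=\frac1{K+1}\;,\qquad x_l=l\epsilon\;,\qquad S=\ell^{3\gamma/4}\;.
\end{equation}
Let $\omega_\alpha$, $\alpha\in\mathbb N^K$, be the normalized weights of a Ruelle cascade \cite{Ruelle} with parameters $x_1<\dots<x_K$. The {\em level} $\alpha\wedge\alpha'\in\{0,\dots,K\}$ of two leaves is their number of common initial coordinates. The hierarchical field is
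\begin{equation}
Y(\sigma,\alpha)=\sum_B\sum_{l=1}^K\frac{\theta_{B,l}}{\sqrt\ell}\sum_{i\in B}y_{i,\alpha_1\dots\alpha_l}\,\sigma_i\;.
\end{equation}
The $y$'s are independent standard normals, and the $\theta_{B,l}$ are independent and uniform in $[\sqrt S,2\sqrt S]$. Given a measure $\nu$ on the spins of $W$, we sample pairs $(\sigma,\alpha)$ with weight $\nu(\sigma)\,\omega_\alpha e^{Y(\sigma,\alpha)}$.

We use two standard properties of cascades \cite{BS,book}. Put $F_K=\ln\sum_\sigma\nu(\sigma)e^{Y}$ and $F_{l-1}=x_l^{-1}\ln\E_l\,e^{x_lF_l}$, where $\E_l$ averages over the $y$'s of level $l$ along a path.

(i) The logarithm of the partition function is $F_0$ plus the difference of two variables, each distributed as the logarithm of the same positive $x_1$-stable variable. Its standard deviation at fixed $\nu,\theta$ is therefore at most $CK$.

(ii) After averaging over $\omega$ and $y$, the levels of the replicas have the law given by the bare cascade. In particular each level has probability $\epsilon$, and
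\begin{equation}
{\bf P}(\alpha^1\wedge\alpha^2=l,\ \alpha^1\wedge\alpha^3=l')=\tfrac12\big(\epsilon^2+\epsilon\,{\bf 1}\{l=l'\}\big)\;.
\label{eq:levels}
\end{equation}
Given the levels, the $y$'s along the paths follow the Markov chain with transition densities $e^{x_l(F_l-F_{l-1})}$, independently on different branches. The spins are then drawn independently at their leaves.

Let $X$ be either $W$ or one of the $B$. The {\em profile} $p_X[\nu](l)$ is the mean of $Q_X$ given $\alpha^1\wedge\alpha^2=l$, at fixed $\nu$ and $\theta$. By (ii) it equals the mean of $|X|^{-1}\sum_{i\in X}{\bf m}_{l,i}^2$, where ${\bf m}_l$ is the conditional mean of $\sigma$ given the first $l$ levels of a path. Since ${\bf m}_l$ is a martingale, {\em the profile is nondecreasing}, with values in $[0,1]$.

We now apply to $\mu$ both the hierarchical field and the probe of $X$, with the parameters belonging to $|X|$. Let $\EE$ average over the probe, $\omega$, $y$ and the replicas, at fixed $\mu,a,\theta$. Put $\bar p_X=\E_P\,p_X[\mu^P]$.

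{\bf Lemma 3.} {\em For every $\mu$ and $a\in[1,2]^2$, the average over $\theta$ of $\EE\,[Q_X-\bar p_X(\alpha^1\wedge\alpha^2)]^2$ is at most $C\eta^2$.}

Synchronization is due to Panchenko \cite{multi}, and a version with a cascade field to Mourrat \cite{Mourrat}. We need an explicit rate for an arbitrary measure $\mu$, and we obtain it from three replicas.

{\em Proof.} By convexity of the square it suffices to treat $Q=Q_B$ for one $B\subset X$. Write $u_l=\EE[Q\,|\,\text{level }l]$ and $k^l=Q\,{\bf 1}\{\alpha^1\wedge\alpha^2=l\}$.

Lemma 2 applies to each $\theta_{B,l}$, with covariance $Q\,{\bf 1}\{\alpha^1\wedge\alpha^2\ge l\}$. By (i) and the bound on the probe, we may take $\Gamma=C(|X|^{\gamma/2}+K)\le S\ell^{-\gamma/5}$. Taking differences, (\ref{eq:GG}) holds for each $k^l$, $1\le l\le K$, with an error $\delta_l$ whose $\theta$-average is at most $C\ell^{-\gamma/10}$.

Let ${\cal F}_l$ be generated by the probe and the first $l$ levels of a path. Let ${\bf m}_l$ and $\Sigma_l$ be the conditional mean and covariance of the spins of $B$ given ${\cal F}_l$. Put
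\[
U_l=|{\bf m}_l|^2/\ell\;,\qquad t_l=\EE[(Q-U_l)^2\,|\,\text{level }l]\;,\qquad T_l=\EE[Q^2\,|\,\text{level }l]\;.
\]
Then $\EE U_l=u_l$ and $\EE[(Q-u_l)^2\,|\,\text{level }l]=t_l+\Var U_l$. We bound these two terms in turn.

Identity (\ref{eq:GG}) for the kernel $k^l$, with $N=2$ and $f=k^l_{12}$, gives
\[
\EE\,k^l_{12}k^l_{13}\ge\tfrac12(\epsilon^2u_l^2+\epsilon T_l)-\delta_l\;.
\]
The event ${\cal A}$ that the pairs $12$ and $13$ both have level $l$ has probability $(\epsilon^2+\epsilon)/2$. On it, $Q_{12}^2$ and $Q_{13}^2$ both have mean $T_l$. Hence
\begin{equation}
\EE\big[(Q_{12}-Q_{13})^2\,{\bf 1}_{\cal A}\big]\le\epsilon^2(T_l-u_l^2)+2\delta_l\le\epsilon^2+2\delta_l\;.
\end{equation}
Restrict further to the event that the pair $23$ also has level $l$. By (\ref{eq:levels}) its probability is
\[
\tfrac12(\epsilon^2+\epsilon)-\tfrac12\epsilon(1-x_{l+1})=\tfrac12(l+2)\epsilon^2\;.
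\]
On this event the three replicas are independent given ${\cal F}_l$. The conditional mean of $(Q_{12}-Q_{13})^2$ is $2\ell^{-2}({\bf m}_l\cdot\Sigma_l{\bf m}_l+\operatorname{tr}\Sigma_l^2)$. This is at least the conditional variance of $Q_{12}$, which is $\ell^{-2}(2{\bf m}_l\cdot\Sigma_l{\bf m}_l+\operatorname{tr}\Sigma_l^2)$. Thus
\begin{equation}
t_l\le\frac2{l+2}+\frac{2\delta_l}{\epsilon^2}\;.
\label{eq:tl}
\end{equation}

Next, for $1\le l<K$, use (\ref{eq:GG}) for the kernel $k^{l+1}$ with $f=k^l_{12}$. Since $k^l_{12}k^{l+1}_{12}=0$, the mean of $Q_{12}Q_{13}$, given that the pairs $12$ and $13$ have levels $l$ and $l+1$, is within $2\delta_{l+1}/\epsilon^2$ of $u_lu_{l+1}$. Replace the two overlaps by $U_l$ and $U_{l+1}$ along the path of replica $1$. This costs at most $\sqrt{t_l}+\sqrt{t_{l+1}}$. As $U_l$ is a nonnegative submartingale, $\EE\,U_lU_{l+1}\ge\EE\,U_l^2$. Therefore
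\begin{equation}
\Var U_l\le(u_{l+1}-u_l)+\sqrt{t_l}+\sqrt{t_{l+1}}+2\delta_{l+1}/\epsilon^2\;.
\end{equation}
The levels $0$ and $K$ contribute at most $\epsilon$ each, and $t_l\le1$. Summing over the levels,
\[
\EE\,(Q-u_{\alpha^1\wedge\alpha^2})^2\le3\epsilon+3\epsilon\sum_{l=1}^K\sqrt{t_l}+\frac2\epsilon\sum_{l=1}^K\delta_l\;.
\]
By (\ref{eq:tl}) and $K=\ell^{o(1)}$, the $\theta$-average of the right side is at most $C\sqrt\epsilon+\ell^{-\gamma/20+o(1)}\le C\eta^2$. \hfill$\square$

{\em From one scale to the next --}
We write $\sd p$ for the standard deviation of a function $p$ under the uniform law on $\{0,\dots,K\}$. The next lemma shows that the hierarchical field measures the fluctuations without changing their size.

{\bf Lemma 4.} {\em For $X=W$ and for each $X=B$, $\big|\E\sd p_X[\mu]-s(|X|)\big|\le C\eta$.}

{\em Proof.} Let $V_X^Y$ be the variance of $Q_X$ under $\EE$. Both $|\sqrt{V_X^Y}-\sd\bar p_X|$ and $\E_P|\sd p_X[\mu^P]-\sd\bar p_X|$ are bounded by the square root of the quantity in Lemma 3. By Lemma 1 we may replace $\mu^P$ by $\mu$ in the averaged profile term. So $|\E\sd p_X[\mu]-\E\sqrt{V_X^Y}|\le C\eta$, and it remains to compare $V_X^Y$ with $V_X$.

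In the rest of this proof $v,\kappa,n$ are the parameters of the probe of $X$. Fix $\mu$ and $\theta$. Let $\Phi^Y(a)$ and $\Phi(a)$ be the mean logarithms of the partition function with and without the hierarchical field. Both are convex in $a$. Jensen's inequality gives
\[
0\le\Phi^Y-\Phi\le\tfrac12\sum_{B,l}\theta_{B,l}^2\le2MKS\le2K\ell^{-\gamma/8}\,v\;.
\]
For $a\in[0,3]^2$,
\begin{equation}
\partial_{a_1}\Phi^Y=a_1v\,(1-\EE Q_X)\;,\qquad
\partial_{a_2}\Phi^Y=n\,\E w_1^2\,\big[a_2(1-\EE Q_X^2)+O(\kappa)\big]\;,
\label{eq:deriv}
\end{equation}
and the same formulas hold for $\Phi$ with the averages taken without $Y$.

The first formula is Gaussian integration by parts. For the second, let $c_k$ be the mean of $\sigma_{i_k}\sigma_{j_k}$ with the $k$th weak bond removed. With the bond present, this mean is $c_k+a_2w_k(1-c_k^2)+O(\kappa^2)$. Now $c_k$ is independent of $w_k$, which is symmetric. Averaging $c_k^2$ over $i_k,j_k$ gives $\langle Q_X^2\rangle$ in the system without the bond, and restoring the bond changes this by $O(\kappa)$. This proves (\ref{eq:deriv}).

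Since $v\le n\E w_1^2\le Cv$, all these derivatives are bounded by $Cv$. Apply (\ref{eq:convex}) in each amplitude with $y=(K\ell^{-\gamma/8})^{1/2}$, and average over $a\in[1,2]^2$. The first two moments of $Q_X$, with and without $Y$, then differ on average by at most $C(y+\kappa)\le C\eta^2$. So $\E|V_X^Y-V_X|\le C\eta^2$, and the lemma follows from $|\sqrt{V_X^Y}-\sqrt{V_X}|\le|V_X^Y-V_X|^{1/2}$. \hfill$\square$

The profiles of different windows depend on the sample and need not be close to one another. However, they are all nondecreasing, and this is enough.

{\bf Lemma 5.} {\em If $p_1,\dots,p_M$ are nondecreasing on $\{0,\dots,K\}$ and $p$ is their average, then $\sd p\ge c\,(\ln K)^{-1/2}M^{-1}\sum_m\sd p_m$.}

{\em Proof.} Let $d_l=\sqrt{x_l(1-x_l)}$, so that $d_0=d_{K+1}=0$. Define the linear functional
\[
{\cal L}(p)=\sum_{l=1}^K[p(l)-p(l-1)]\,d_l=\sum_{l=0}^Kp(l)\,(d_l-d_{l+1})\;.
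\]
The step function ${\bf 1}\{\,\cdot\ge l\}$ has standard deviation $d_l$. The triangle inequality therefore gives $\sd p_m\le{\cal L}(p_m)$ for each nondecreasing $p_m$.

The coefficients $d_l-d_{l+1}$ sum to zero, and
\[
(d_l-d_{l+1})^2\le\frac{\epsilon^2}{\max(d_l^2,d_{l+1}^2)}\le\frac{4\epsilon}{\min(l+1,K+1-l)}\;.
\]
By Cauchy-Schwarz, ${\cal L}(p)\le C\sqrt{\ln K}\,\sd p$. Linearity of ${\cal L}$ completes the proof. \hfill$\square$

{\em Proof of Theorem 1.} The profile $p_W[\mu]$ is the average of the $p_B[\mu]$. Lemmas 4 and 5, with $\ln K\le5(\ln\ell)^{1/3}$, give
\begin{equation}
s(M\ell)\ge c\,(\ln\ell)^{-1/6}\,[s(\ell)-C\eta]-C\eta\;.
\end{equation}
For $\ell\ge\ell_*$ it follows that
\begin{equation}
s(\ell)\ge e^{-(\ln\ell)^{1/4}}\quad\Longrightarrow\quad s(M\ell)\ge(\ln\ell)^{-1/5}s(\ell)\;.
\label{eq:step}
\end{equation}
By (\ref{eq:sG}), $s(\ell_0)\ge G(\ell_0)$, so the premise holds at $\ell_0$.

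Fix the target size $\ell$ of the theorem. Set $\ell_{j+1}=M_j\ell_j$ with $M_j=\min(\lfloor\ell_j^{\gamma/8}\rfloor,\lfloor\ell/\ell_j\rfloor)$, and stop at the first $\ell_J>\ell/2$. Every step except possibly the last multiplies $\ln\ell_j$ by at least $1+\gamma/16$. It thus increases $(\ln\ell_j)^{1/4}$ by more than $\frac15\ln\ln\ell_j$, and the premise of (\ref{eq:step}) is preserved.

There are $J\le C\ln\ln\ell$ steps, whence $s(\ell_J)\ge G(\ell_0)(\ln\ell)^{-J/5}$. Moreover $s(\ell_J)\ge\ell_J^{-o(1)}$, so (\ref{eq:sG}) gives $G(\ell_J)\ge s(\ell_J)^2/4$. Finally $G(\ell)\ge G(\ell_J)/4$, by restricting the sum in (\ref{eq:G}). This is (\ref{eq:thm1}). \hfill$\square$

{\em The first scale --}
We turn to Theorem 2. Constants now depend only on $\rho,b,H$, and $o(1)$ refers to the limit $L\to\infty$, then $R\to\infty$, then $z\to\infty$. We use three known results.

(a) Consider the Gaussian chain in which $\beta J_{ij}$ is replaced by a centered Gaussian of variance $\beta^2\lambda(r_{ij})$. As $L\to\infty$ and then $R\to\infty$, its pressure $L^{-1}\E\ln Z$ converges to the SK pressure $f(b,H)$. This is the Kac limit \cite{GT,FT}. It applies because $(1+|x|)^{-\rho}$ is integrable and positive definite, and the interpolations that prove it leave the random fields untouched.

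(b) The function $f$ is differentiable, with $\partial_bf=\frac b2(1-\int t^2d\zeta)$ and $\partial_Hf=H(1-\int t\,d\zeta)$, where $\zeta$ is the Parisi measure \cite{diff,book}.

(c) Under (\ref{eq:AT}) the measure $\zeta$ is not a single atom \cite{Chen}. We denote its mean by $q$ and its variance by $\Delta>0$.

Replace the bonds by Gaussians one at a time, expanding to third order \cite{CH}. The pressures of the $\pm J$ and Gaussian chains then differ by at most $Cz\beta^3=O(z^{-1/2})$, whatever the fields. Both are convex in $b$ and $H$, so their derivatives converge to those of $f$.

Write $m_i=\langle\sigma_i\rangle$ and $[A_{ij}]=z^{-1}\sum_{j\ne i}\lambda(r_{ij})\E A_{ij}$. The $H$-derivative of either pressure is $H(1-\E m_i^2)$. Expanding in one bond as in (\ref{eq:deriv}), the $b$-derivative of the $\pm J$ pressure is $\frac b2(1-[\langle\sigma_i\sigma_j\rangle^2])+o(1)$. Thus
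\begin{equation}
\E m_i^2=q+o(1)\;,\qquad[\langle\sigma_i\sigma_j\rangle^2]=q^2+\Delta+o(1)\;,
\label{eq:moments}
\end{equation}
and the first relation also holds in the Gaussian chain.

We must exclude that the excess $\Delta$ comes from spatial variations of $m_i^2$. We do so by an argument of Aizenman-Wehr type \cite{AW}. Divide the ring into intervals $I$ of $n_0=\lfloor\sqrt R\rfloor$ sites, leaving fewer than $n_0$ sites aside. Put
\[
e_I=\frac1{n_0}\sum_{i\in I}\frac{h_i}h\,m_i\;,\qquad\bar e=H(1-q)\;.
\]
For signs $\tau_I=\pm1$ and a small fixed $y>0$, let $F_\tau$ be $\ln Z$ with the field amplitude $H$ replaced by $H+y\tau_I$ on $I$. Let $F$ be the original $\ln Z$. By convexity $F_\tau\ge F+yn_0\sum_I\tau_Ie_I$, so
\begin{equation}
yn_0\sum_I\E|e_I-\bar e|\le\E\max_\tau\Big(F_\tau-F-yn_0\,\bar e\sum_I\tau_I\Big)\;.
\label{eq:AW}
\end{equation}
For a fixed $\tau$, the mean of the bracket is at most $[y^2/2+o(1)]L$. Indeed, we can pass to the Gaussian chain at a cost $o(1)L$, and there use the tangent bound given by Pei's concavity theorem for the field variances.

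The martingale increments of $F_\tau$ in the bonds are bounded by $2\beta$ and have total variance at most $CL$. Together with Gaussian concentration in the fields, this gives $\ln\E e^{t(F_\tau-\E F_\tau)}\le CLt^2$ for $0\le t\le1$. Taking $t=n_0^{-1/2}$, the maximum over at most $2^{L/n_0}$ patterns adds at most $CL/\sqrt{n_0}$. So (\ref{eq:AW}) gives $\E|e_I-\bar e|\le y/2+o(1)/y$ for every small $y$, that is, $\E|e_I-\bar e|=o(1)$.

Gaussian integration by parts gives, for any $j$,
\[
\E\,m_j^2e_I=\frac H{n_0}\sum_{i\in I}\E\big(m_j^2-m_i^2m_j^2+2m_im_jC_{ij}\big)\;.
\]
The left side is $Hq(1-q)+o(1)$. Average over the position of $I$ relative to $j$, with weights $\lambda/z$. Smoothing these weights over $n_0$ sites changes them by $O(n_0/R)$ in total. Hence $[m_i^2m_j^2-2m_im_jC_{ij}]=q^2+o(1)$. Subtracting this from (\ref{eq:moments}),
\begin{equation}
\Delta+o(1)=[4m_im_jC_{ij}+C_{ij}^2]\le5\,[C_{ij}^2]^{1/2}\;.
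\end{equation}
Consequently $[C_{ij}^2]\ge\Delta^2/30$ once $z$, then $R$, then $L$ are large.

Choose an integer $A$, depending only on $\rho$ and $\Delta$, such that the distances beyond $\ell_0=AR$ carry weight at most $\Delta^2/60$. Since $\lambda/z\le C/R$, we get $\sum_{r=1}^{\ell_0}\E C_{0r}^2\ge cR$. The sum of $\E C_{ij}^2$ over an interval of $2\ell_0$ consecutive sites is then at least $cR\ell_0$.

This interval consists of two interlaced windows. Because the matrix $(C_{ij})$ is positive semidefinite, the squared Hilbert-Schmidt norm of its off-diagonal block is at most the product of the norms of its diagonal blocks. The same sum is therefore at most $4\ell_0^2G(\ell_0)$. We conclude that $G(\ell_0)\ge c/(4A)$, {\em uniformly in large $R$}.

Now fix $z\ge z_0$. The threshold $\ell_*$ does not depend on $R$, so Theorem 1 applies as soon as $R$ is large. Taking $\ell=\lfloor L/4\rfloor$ in (\ref{eq:thm1}) and (\ref{eq:G}) proves (\ref{eq:thm2}).

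The high-temperature bound follows from Weitz's recursion \cite{Weitz}. Put $t=\tanh\beta$, and let $\eta_i^\pm$ be half the log-odds of $\sigma_i$ given $\sigma_j=\pm1$. Switching the bonds of $i$ one at a time writes $\eta_i^\pm$ as $\beta h_i$ plus one term for each neighbor $k$. The term of $k=j$ is $\pm\beta J_{ij}$. Every other term is $\operatorname{artanh}(tJ_{ik}\tanh\eta_k^\pm)$, with $\eta_k^\pm$ computed without the site $i$ and with shifted fields. This function of $\eta_k^\pm$ is $t$-Lipschitz. By induction on the number of sites,
\[
|C_{ij}|\le\tfrac12|\eta_i^+-\eta_i^-|\le\beta\sum_{\cal P}t^{|{\cal P}|-1}\;,
\]
where ${\cal P}$ runs over the self-avoiding paths from $i$ to $j$. The mean number of paths of length $k$ starting at $i$ is at most $z^k$, and $C_{ij}^2\le|C_{ij}|$. Summing over $j$ completes the proof of Theorem 2. \hfill$\square$

{\em Discussion of numerical results --}
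Ref.~\cite{LPRR} looks for the transition through the divergence of $\chiSG$, whose critical growth is taken to be $L^{1/3}$ for $\rho\le4/3$ and $L^{\rho-1}$ above. For the chains of Theorem 2, $\chiSG$ divided by either power tends to zero at high temperature and to infinity at the stated points below the AT line. This holds at $\rho=1.4$ and $1.5$, and all the way up to $\rho=2$. Moreover, (\ref{eq:thm1}) is uniform in $L$. The averaged connected correlations in field therefore decay more slowly than any power of the window size, also after the limit $L\to\infty$.

Theorem 1 applies as well to pure power laws with $z=6$, but we have not verified its hypothesis there. Our threshold $\ell_*$ is far beyond the sizes that can be simulated, and the proof says nothing about the critical temperatures estimated in Ref.~\cite{LPRR}.

{\em Conclusions --}
We have proved that diluted $\pm J$ chains have a transition in a magnetic field for every $1<\rho<2$, in the sense that $\chiSG$ passes from bounded values to $L^{1-o(1)}$. The result covers the range $\rho>4/3$, where the transition was disputed, and bimodal bonds, to which the concavity method of Refs.~\cite{Franz,FPR} does not apply.

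Two limitations should be stressed. First, Theorem 2 needs a large coordination number and a wide bond probability at short distance. Second, we do not obtain $\chiSG\ge cL$, as is known for the fully connected Gaussian chain. The factor $e^{-C(\ln\ln L)^2}$ comes from Lemma 5, which allows neighboring windows to have profiles of different shapes. Removing it would give a nontrivial overlap distribution for bimodal bonds in the thermodynamic limit.

\begin{thebibliography}{99}

\bibitem{AT} J.R.L. de Almeida and D.J. Thouless, J. Phys. A {\bf 11}, 983 (1978).

\bibitem{Parisi} G. Parisi, J. Phys. A {\bf 13}, 1887 (1980).

\bibitem{FH} D.S. Fisher and D.A. Huse, Phys. Rev. B {\bf 38}, 386 (1988).

\bibitem{Jonsson} P.E. J\"onsson et al., Phys. Rev. B {\bf 71}, 180412 (2005).

\bibitem{KAS} G. Kotliar, P.W. Anderson and D.L. Stein, Phys. Rev. B {\bf 27}, 602 (1983).

\bibitem{LPRR} L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and J.J. Ruiz-Lorenzo, Phys. Rev. Lett. {\bf 103}, 267201 (2009).

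\bibitem{KLY} H.G. Katzgraber, D. Larson and A.P. Young, Phys. Rev. Lett. {\bf 102}, 177205 (2009).

\bibitem{MB} M.A. Moore and A.J. Bray, Phys. Rev. B {\bf 83}, 224408 (2011).

\bibitem{Larson} D. Larson, H.G. Katzgraber, M.A. Moore and A.P. Young, Phys. Rev. B {\bf 87}, 024414 (2013).

\bibitem{APPR} M.C. Angelini, S. Palazzi, G. Parisi and T. Rizzo, arXiv:2602.03488 (2026).

\bibitem{Franz} S. Franz, arXiv:2612.43423 (2026).

\bibitem{FPR} S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081 (2026).

\bibitem{OO} M. Okuyama and M. Ohzeki, {\em Existence of a spin-glass phase in Ising spin glasses with long-range interactions in arbitrary dimensions}, preprint (2026), as described in Refs.~\cite{Franz,FPR}.

\bibitem{AL} P.M. Aronow and P. Lopatto, arXiv:2609.09103 (2026).

\bibitem{Fisher} M.E. Fisher, Phys. Rev. {\bf 113}, 969 (1959).

\bibitem{AC} M. Aizenman and P. Contucci, J. Stat. Phys. {\bf 92}, 765 (1998).

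\bibitem{GG} S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).

\bibitem{book} D. Panchenko, {\em The Sherrington-Kirkpatrick Model} (Springer, New York, 2013), Chaps. 2--4.

\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. {\bf 108}, 225 (1987).

\bibitem{BS} E. Bolthausen and A.-S. Sznitman, Commun. Math. Phys. {\bf 197}, 247 (1998); D. Panchenko and M. Talagrand, arXiv:0708.3641 (2007).

\bibitem{multi} D. Panchenko, Ann. Probab. {\bf 43}, 3494 (2015).

\bibitem{Mourrat} J.-C. Mourrat, Probab. Math. Phys. {\bf 2}, 281 (2021).

\bibitem{GT} F. Guerra and F.L. Toninelli, J. Phys. A {\bf 36}, 10987 (2003).

\bibitem{FT} S. Franz and F.L. Toninelli, Phys. Rev. Lett. {\bf 92}, 030602 (2004).

\bibitem{diff} D. Panchenko, Electron. Commun. Probab. {\bf 13}, 241 (2008).

\bibitem{Chen} W.-K. Chen, Electron. Commun. Probab. {\bf 26}, 1 (2021).

\bibitem{CH} P. Carmona and Y. Hu, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 42}, 215 (2006).

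\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).

\bibitem{Weitz} D. Weitz, in {\em Proceedings of the 38th ACM Symposium on Theory of Computing} (2006), p. 140.

\end{thebibliography}
\end{document}
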